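\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\CPC}{\mathbf{CPC}}
\newcommand{\KC}{\mathbf{KC}}
\newcommand{\MK}{\mathbf{K}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\NC}{\mathrm{NC}^1/\mathrm{poly}}
\newcommand{\eq}{\leftrightarrow}

\title{The Strength of the Extension Rule in Intuitionistic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exponential lower bounds are known for Frege and extended Frege proofs in
intuitionistic logic, but the two systems have not been separated. We show that
a separation cannot be had without a new classical lower bound: it would imply
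that $\mathrm{P}\not\subseteq\NC$ or that classical Frege systems are not
polynomially bounded. The same holds for $\KC$, $\MK$ and $\GL$. The proof rests
on an unconditional normal form. At polynomial cost, the extension variables of
an intuitionistic proof can be restricted to monotone combinations of
subformulas of its conclusion.
\end{abstract}

\section{Introduction}
A {\em Frege system} derives formulas from finitely many axiom schemes and
rules. An {\em extended Frege} system may also introduce variables as
abbreviations, so that its lines are in effect circuits~\cite{cr}. For classical
logic $\CPC$ it is open whether every tautology has a Frege proof of polynomial
size, and whether the extension rule shortens proofs more than polynomially. The
second question is the counterpart for proofs of the question whether circuits
can be replaced by formulas of polynomial size, that is, whether
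$\mathrm{P}\subseteq\NC$.

Much more is known for intuitionistic logic $\IPC$ and for modal logics such as
$\MK$ and $\GL$. The first part of the following fact is due to
Hrube\v{s}~\cite{h1,h2,h3}, the second to Je\v{r}\'abek~\cite{j09}. Here $\KC$
is $\IPC$ with the scheme $\neg A\vee\neg\neg A$.

\begin{fact}
\begin{enumerate}
\item In $\IPC$, $\MK$ and $\GL$ there are theorems that require extended Frege
proofs of exponential size.
\item In $\IPC$, $\KC$ and $\GL$, Frege with substitution is exponentially
stronger than extended Frege.
\end{enumerate}
\end{fact}

Both results are unconditional, because they come from lower bounds for
monotone circuits. They do not distinguish Frege from extended Frege, and the
relation between these two systems has remained open in all four logics.

There were good reasons to hope for an unconditional separation here as well.
Monotone formulas are provably weaker than monotone circuits~\cite{kw}.
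Moreover, the Rieger--Nishimura formulas in one variable have circuits of linear
size, but no intuitionistically equivalent formulas of less than exponential
size (see~\cite{mw}). So even if all classical circuits had small formulas, the
abbreviations in an intuitionistic proof could not be removed line by line.

In this paper we settle whether the non-classical problem is easier than the
classical ones. It is not. Our main result is that, for each of the four logics,
Frege simulates extended Frege as soon as classical circuits can be replaced by
small formulas with short classical proofs of their correctness. A
superpolynomial separation would therefore give a superpolynomial lower bound
for formulas computing a function in P, or for classical Frege proofs
(corollary~\ref{final}). We do not decide whether the simulation holds. The
point is that either answer would resolve an open classical problem.

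Two further results for $\IPC$ come from the same construction. The first is
unconditional: it is never necessary to abbreviate a new implication, and
implications need be nested only boundedly deeper than in the conclusion
(theorem~\ref{normal}). The second says that the method of monotone circuits is
complete. If classical extended Frege is polynomially bounded, then the size of
intuitionistic extended Frege proofs is determined, up to a polynomial, by the
size of certain monotone programs (corollary~\ref{mu}).

The closest earlier results that we know of are those of~\cite{j09} for tabular
logics and various logics of finite width, where extended Frege is reduced to its
classical version. Those logics have small countermodels, which ours do not.
The slash of section~\ref{cert} is that of Kleene and Aczel~\cite{kl,ac}.
Computing it from a proof by closing under Horn rules is the usual way to obtain
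the feasible disjunction property (see \cite{bm,fff,j06}), and such closures
underlie the lower bounds above. We also use Friedman's translation~\cite{fr},
and Berkowitz's elimination of negations on a slice~\cite{be} in the form given
to it by Atserias, Galesi and Pudl\'ak~\cite{agp}. The new step is the converse
direction: we rebuild a proof from the closure and the slash alone.

\section{Preliminaries}
Formulas are built from variables, $\bot$ and $\top$ by $\wedge,\vee,\to$, and
$\neg A$ stands for $A\to\bot$. A formula is {\em monotone} if it contains no
$\to$. The {\em size} $|A|$ is the number of symbols of $A$, and the {\em depth}
$d(A)$ is the maximal nesting of $\to$ in $A$. Conjunctions and disjunctions do
not count for the depth.

The Frege system for $\IPC$ has modus ponens and the axioms
\[
\begin{array}{c}
\top,\qquad \bot\to a,\qquad a\to(b\to a),\qquad
(a\to(b\to c))\to((a\to b)\to(a\to c)),\\[2pt]
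a\wedge b\to a,\qquad a\wedge b\to b,\qquad a\to(b\to a\wedge b),\\[2pt]
a\to a\vee b,\qquad b\to a\vee b,\qquad (a\to c)\to((b\to c)\to(a\vee b\to c)).
\end{array}
\]
For $\KC$ we add $\neg a\vee\neg\neg a$, and for $\CPC$ we add $a\vee\neg a$.
Proofs are sequences of formulas, so a line may be used more than once. The size
of a proof is the total size of its lines, and its depth is their maximal depth.

\begin{definition}
An {\em extended Frege proof} of $\varphi$ may contain, besides the axioms, the
lines $q_i\to\psi_i$ and $\psi_i\to q_i$. Here $q_1,q_2,\ldots$ are distinct
variables not in $\varphi$, and $q_i$ does not occur in $\psi_1,\ldots,\psi_i$.
For a logic $\mathbf L$, Frege {\em simulates} extended Frege if every formula
with an extended Frege proof of size $s$ has a Frege proof of size $s^{O(1)}$.
\end{definition}

We assume that both lines are present for every extension variable. A {\em
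derivation of $B$ from $\Gamma$} is a Frege proof of $\bigwedge\Gamma\to B$. We
describe derivations in the style of natural deduction, with reuse of lemmas.
The standard translation into Frege proofs increases the size polynomially and
the depth by an additive constant.

\begin{definition}\label{circ}
A {\em circuit} $C$ is a list of equations $y\eq E_y$. The variables $y$, the
{\em gates}, are distinct, and $E_y$ is a formula in the input variables and
the earlier gates. We write $\Def_C$ for the conjunction of the equations, and
take its size as the size of $C$.

Let $f(s)$ be the least number with the following property. For every circuit
$C$ of size at most $s$ there are formulas $F_y$ in the inputs such that
$\Def_C[F_y/y]$ has a classical Frege proof of size at most $f(s)$.
\end{definition}

Thus $f$ is polynomially bounded if $\mathrm{P}\subseteq\NC$ holds and has short
classical Frege proofs. The one deep result that we need concerns threshold
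formulas. One should read $\theta_k$ as `at least $k$ of the variables are true'.

\begin{fact}\label{thr}
For every $N$ there are monotone formulas $\theta_0,\ldots,\theta_{N+1}$ in
$t_1,\ldots,t_N$ such that
\[
\theta_0,\qquad \neg\theta_{N+1},\qquad
\theta_k[\bot/t_i]\to\theta_{k+1}[\top/t_i]\quad(k\le N,\ i\le N)
\]
have intuitionistic Frege proofs of size $N^{O(1)}$ and depth $O(1)$.
\end{fact}

Classical proofs of polynomial size, for formulas obtained from a sorting
network, were given by Je\v{r}\'abek~\cite{j11} under an assumption on expanders
that was proved by Buss, Kabanets, Kolokolova and Kouck\'y~\cite{bkkk}.
By~\cite{agp} there are then proofs of polynomial size in the monotone sequent
calculus. The rules of that calculus are intuitionistically derivable when
$\Gamma\Rightarrow\Delta$ is read as $\bigwedge\Gamma\to\bigvee\Delta$.

\begin{lemma}\label{pc}
The following have intuitionistic proofs of size $N^{O(1)}$ and depth $O(1)$:
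\[
\theta_k\to t_i\vee\theta_k[\bot/t_i],\qquad
t_i\wedge\theta_k[\bot/t_i]\to\theta_{k+1},\qquad
\theta_k\to t_i\vee(t_i\to\theta_{k+1}).
\]
\end{lemma}

\begin{proof}
For monotone $A$, induction on $A$ gives $A\to t_i\vee A[\bot/t_i]$ and
$t_i\wedge A[\top/t_i]\to A$. With fact~\ref{thr} this yields the first two
formulas, and the third follows from them.
\end{proof}

\section{Programs and certificates}\label{cert}
In this section we extract from an intuitionistic proof a purely classical
object. Fix a formula $\varphi$, and let $\Sigma$ be its set of subformulas.

A {\em program} consists of a finite set $S\supseteq\Sigma$ of atoms and a set
of rules $g_1,\ldots,g_n\vdash g$ over $S$, with $n\le2$. Its size is the number
of atoms plus the number of rules. For $T\subseteq S$, let $\cl(T)$ be the least
superset of $T$ closed under the rules. So a program is a monotone circuit in
which cycles are allowed.

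\begin{definition}
For $T\subseteq\Sigma$ the {\em slash} $T^*\subseteq\Sigma$ is defined by
recursion.
\begin{enumerate}
\item A variable is in $T^*$ iff it is in $T$.
\item $\bot$, $\top$, $\wedge$ and $\vee$ are evaluated classically.
\item $a\to b$ is in $T^*$ iff it is in $\cl(T)$, and $a\in T^*$ implies
$b\in T^*$.
\end{enumerate}
The program is a {\em certificate} for $\varphi$ if for all $T\subseteq\Sigma$
we have $\varphi\in T^*$ and $\cl(T^*)\cap\Sigma=T^*$. The least size of a
certificate is denoted by $\mu(\varphi)$.
\end{definition}

Let $m=|S|$. Given formulas $I_g$ for $g\in S$, the {\em closure gates started
from} the $I_g$ are
\[
K^0_g\eq I_g,\qquad
K^{r+1}_g\eq K^r_g\vee\bigvee_{g_1,\ldots,g_n\vdash g}
(K^r_{g_1}\wedge\ldots\wedge K^r_{g_n})\qquad(0\le r\le m).
\]
We write $K_g$ for $K^m_g$. These gates compute the closure of the set of those
$g$ for which $I_g$ is true. We will only take variables and $\bot$ for the
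$I_g$.

\begin{lemma}\label{clos}
From the equations for the closure gates there are classical derivations, of
polynomial size and depth $O(1)$, of $I_g\to K_g$ and of
$K_{g_1}\wedge\ldots\wedge K_{g_n}\to K_g$ for every rule.
\end{lemma}

\begin{proof}
The first claim follows from $K^r_g\to K^{r+1}_g$. For the second it suffices to
derive $X_m$, where $X_r$ is $\bigwedge_g(K^{r+1}_g\to K^r_g)$. The equations
give $X_r\to X_{r+1}$ for $r<m$.

Take the threshold formulas in $m$ variables. If $X_r$ fails, some $K^r_g$ is
false while $K^{r+1}_g$ is true. Fact~\ref{thr} and monotonicity then give
$\theta_r(K^r)\to\theta_{r+1}(K^{r+1})$. If $X_m$ fails, all $X_r$ fail, and we
pass from $\theta_0(K^0)$ to $\theta_{m+1}(K^{m+1})$, which is refutable.
\end{proof}

We now code a set $T\subseteq\Sigma$ by input variables $t_\sigma$, for
$\sigma\in\Sigma$.

\begin{definition}\label{ver}
A {\em verification} of a program consists of a circuit $C$ with inputs
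$t_\sigma$ and of classical derivations from $\Def_C$. The circuit contains the
closure gates started from $t_g$ for $g\in\Sigma$ and from $\bot$ for
$g\notin\Sigma$. It also contains a gate $V_g$ for each $g\in S$. The formulas
to be derived are the following.
\begin{enumerate}
\item[(V1)] For the members of $\Sigma$: $V_x\eq t_x$ if $x$ is a variable,
$V_\bot\eq\bot$, $V_\top\eq\top$, $V_{a\wedge b}\eq V_a\wedge V_b$,
$V_{a\vee b}\eq V_a\vee V_b$, and
\[V_{a\to b}\eq(V_a\to V_b)\wedge K_{a\to b}.\]
\item[(V2)] $V_{g_1}\wedge\ldots\wedge V_{g_n}\to V_g$ for every rule.
\item[(V3)] $V_\varphi$.
\end{enumerate}
The size and the depth of the verification are those of the circuit and the
derivations together.
\end{definition}

A program that has a verification is a certificate. Indeed, on input $T$ the set
$\{g\mid V_g\}$ is closed under the rules, contains $\varphi$, and meets $\Sigma$
in $T^*$.

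\begin{lemma}\label{extract}
If $\varphi$ has an intuitionistic extended Frege proof $\pi$ of size $s$, then
it has a certificate of size $O(s)$ with a verification of size $s^{O(1)}$ and
depth $O(1)$.
\end{lemma}

\begin{proof}
Let $S$ be the set of subformulas of lines of $\pi$. The rules are $\vdash g$
for every line $g$, together with all instances of
\[
\vdash\top,\qquad a,\,a\to b\vdash b,\qquad a,b\vdash a\wedge b,\qquad
a\vdash a\vee b,\qquad b\vdash a\vee b
\]
whose formulas lie in $S$. Define the gates $V_g$ for all $g\in S$ by the
equations in (V1), except at variables outside $\Sigma$. For an extension
variable put $V_{q_i}\eq V_{\psi_i}$, and for any other such variable $x$ put
$V_x\eq\bot$. The conditions on extension variables make this recursion well
founded.

First we derive $V_g\to K_g$ along the recursion. For the variables in $\Sigma$,
for $\top$, and for $\wedge$ and $\vee$ use lemma~\ref{clos}. For $\bot$ and for
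implications it holds by definition. For $q_i$ we have $V_{q_i}\to K_{\psi_i}$,
and $K_{q_i}$ follows by modus ponens with the line $\psi_i\to q_i$.

Condition (V2) is immediate for all rules except those of the form $\vdash g$
with $g$ a line. We derive $V_g$ for the lines by induction along $\pi$. Modus
ponens is clear, and so is the axiom $\top$. An extension line $g$ satisfies
$K_g$, and its two sides have the same value under $V$.

Every other axiom can be written as $A_1\to(\ldots\to(A_n\to B))$, with $n\le3$,
in such a way that $V_{A_1},\ldots,V_{A_n}$ imply $V_B$ by the equations. (Take
$B$ to be the final consequent in the list of schemes.) Let $R_i$ be the axiom
with its first $i$ antecedents removed. Since $K_{R_0}$ holds, $V_{A_j}$ implies
$K_{A_j}$, and $K$ is closed under modus ponens, the formulas
$V_{A_1},\ldots,V_{A_i}$ imply $K_{R_i}$. By downward induction on $i$ they also
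imply $V_{R_i}$. The case $i=0$ is what we need.

Finally, (V3) holds because $\varphi$ is a line.
\end{proof}

A system is {\em polynomially bounded} if every theorem $A$ has a proof of size
$|A|^{O(1)}$.

\begin{lemma}\label{free}
If classical extended Frege is polynomially bounded, then every certificate has
a verification of size polynomial in its own size.
\end{lemma}

\begin{proof}
Define $V_\sigma$ for $\sigma\in\Sigma$ by (V1). Add a second family of closure
gates, started from the $V_\sigma$ and from $\bot$ outside $\Sigma$, and let its
output define $V_g$ for $g\notin\Sigma$. As the program is a certificate,
$\{g\mid V_g\}$ is $\cl(T^*)$. So the implication from the equations to
(V1)--(V3) is a tautology of polynomial size. Take a short extended Frege proof
of it, replace any variable that is not an input, a gate or an extension
variable by $\bot$, and add the extension variables to the circuit as further
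gates.
\end{proof}

\section{Extension in intermediate logics}\label{inter}
We will now turn a verification back into an intuitionistic proof. The idea is
best seen in a Kripke model. Let $T$ be the set of members of $\Sigma$ that are
true at a world. One shows $T^*=T$ by downward induction on $|T|$, and
$\varphi\in T$ follows. Comparable worlds with the same value of $|T|$ agree on
$\Sigma$, so within one step of the induction the logic is classical.

Let $N=|\Sigma|$. From now on $\theta_k$ denotes the threshold formula with the
members of $\Sigma$ substituted for its variables. Let $C$ be a circuit with
inputs $t_\sigma$, and take a new variable $y_k$ for every gate $y$ and every
$k$ with $0\le k\le N$.

\begin{definition}
For a formula $A$ in the inputs and gates of $C$, the formula $A^k$ is obtained
by the simultaneous replacements
\[
\bot\mapsto\theta_{k+1},\qquad t_\sigma\mapsto\sigma\vee\theta_{k+1},\qquad
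y\mapsto y_k\vee\theta_{k+1}.
\]
The formula $\Rep_C$ is $\bigwedge_{k=0}^N(\theta_k\to(\Def_C)^k)$.
\end{definition}

\begin{lemma}\label{transfer}
Suppose $B$ has a classical derivation from $\Def_C$ of size $s$ and depth
$\delta$. Then $B^k$ has an intuitionistic derivation from $\theta_k$ and
$(\Def_C)^k$ of size $(s+|\varphi|)^{O(1)}$ and depth $d(\varphi)+\delta+O(1)$.
\end{lemma}

\begin{proof}
We may assume that the derivation contains only inputs and gates as variables.
Write $\theta$ for $\theta_{k+1}$. Induction on $A$ gives $\theta\to A^k$, which
is the translation of $\bot\to A$. The other intuitionistic axioms and modus
ponens are preserved literally. It remains to derive $A^k\vee(A^k\to\theta)$ for
the instances of excluded middle. Call $A$ {\em decided} once this has been done.

The inputs are decided by lemma~\ref{pc} and the assumption $\theta_k$, and the
constants are clearly decided. If $A$ and $B$ are decided, so are $A\wedge B$,
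$A\vee B$ and $A\to B$, by cases. For instance, $(A\to B)^k$ follows from $B^k$.
It also follows from $A^k\to\theta$, since $\theta\to B^k$. And from $A^k$ and
$B^k\to\theta$ we get $(A\to B)^k\to\theta$. The gates are decided in order,
because $(\Def_C)^k$ contains $y^k\eq(E_y)^k$. Hence every subformula of the
derivation is decided.
\end{proof}

The next lemma is the core of the paper.

\begin{lemma}\label{core}
Suppose a program for $\varphi$ has a verification of size $s$ and depth
$\delta$, with circuit $C$. Then $\varphi$ has an intuitionistic derivation from
$\Rep_C$ of size $(s+|\varphi|)^{O(1)}$ and depth $d(\varphi)+\delta+O(1)$.
\end{lemma}

\begin{proof}
We reason from $\Rep_C$. By lemma~\ref{transfer} we have $\theta_k\to B^k$ for
every $k$ and every $B$ in (V1)--(V3) or in lemma~\ref{clos}. For
$k=N,\ldots,0$ in turn we derive
\begin{equation}\tag{$*_k$}
\theta_k\to\big((V_\sigma)^k\eq\sigma\vee\theta_{k+1}\big)
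\qquad\mbox{for all }\sigma\in\Sigma.
\end{equation}
Fix $k$ and suppose $(*_j)$ has been derived for all $j>k$. For $g\in S$ put
\[
H_g=\bigwedge_{k<j\le N}\big(\theta_j\to(V_g)^j\big).
\]
Then we have:
\begin{enumerate}
\item[(a)] $H_{g_1}\wedge\ldots\wedge H_{g_n}\to H_g$ for every rule;
\item[(b)] $\sigma\to H_\sigma$ for $\sigma\in\Sigma$;
\item[(c)] $H_\sigma\wedge\theta_{k+1}\to\sigma$ for $\sigma\in\Sigma$.
\end{enumerate}
Here (a) comes from (V2), and (b) from the $(*_j)$. For (c), note that
$H_\sigma$ and $(*_j)$ give $\theta_j\to\sigma\vee\theta_{j+1}$ for $k<j\le N$,
and use $\neg\theta_{N+1}$.

Now assume $\theta_k$, and write $\theta$ for $\theta_{k+1}$. By induction on
$r$ we obtain
\begin{enumerate}
\item[(d)] $(K^r_g)^k\to H_g\vee\theta$ for all $g\in S$.
\end{enumerate}
For $r=0$ the antecedent is equivalent to $g\vee\theta$ or to $\theta$, so (b)
suffices. The equation for $K^{r+1}_g$ is monotone. Hence the induction step
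follows from (a) by distributivity.

We derive $(V_\sigma)^k\eq\sigma\vee\theta$ by induction on $\sigma$. For
variables, constants, conjunctions and disjunctions this follows at once from
(V1). Let $\sigma$ be $a\to b$. By (V1) and the induction hypothesis it suffices
to derive
\[
\sigma\vee\theta\ \eq\ (a\vee\theta\to b\vee\theta)\wedge(K_\sigma)^k.
\]
From left to right, the first conjunct is immediate, and the second comes from
the translation of $t_\sigma\to K_\sigma$.

From right to left, (d) gives $H_\sigma$ or $\theta$. In the second case we are
done. In the first case we prove $\sigma$. Assume $a$. Then $b\vee\theta$ holds.
If $\theta$ holds, (c) gives $\sigma$, and hence $b$. So $b$ holds in both
cases. This proves $(*_k)$.

Finally, (V3) and $(*_k)$ give $\theta_k\to\varphi\vee\theta_{k+1}$ for every
$k\le N$. As $\theta_0$ and $\neg\theta_{N+1}$ are provable, $\varphi$ follows.

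There are polynomially many steps, on formulas of polynomial size. The formulas
$H_g$ do not contain those of earlier rounds, so the depth does not accumulate.
\end{proof}

It remains to get rid of $\Rep_C$. This can be done in two ways. Call an
extended Frege proof of $\varphi$ {\em flat} if each $\psi_i$ is built from
subformulas of $\varphi$, earlier extension variables and constants by $\wedge$
and $\vee$ alone. In a flat proof every extension variable abbreviates a formula
of depth at most $d(\varphi)$.

\begin{lemma}\label{flat}
Under the hypothesis of lemma~\ref{core}, $\varphi$ has a flat intuitionistic
extended Frege proof of size $(s+|\varphi|)^{O(1)}$ and depth
$d(\varphi)+\delta+O(1)$.
\end{lemma}

\begin{proof}
Fix $k$, and write $\theta$ for $\theta_{k+1}$. To every formula $E$ in the
inputs and gates we assign a pair $E^+,E^-$. Let $t_\sigma^+$ be $\sigma$, and
let $t_\sigma^-$ be $\theta_k$ with $\bot$ in the place of the argument $\sigma$.
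For a gate $y$, let $y^+$ be $y_k$ and let $y^-$ be another new variable. The
pairs for $\top$ and $\bot$ are $(\top,\bot)$ and $(\bot,\top)$, and
\[
\begin{array}{ll}
(E\wedge F)^+=E^+\wedge F^+,\quad&(E\wedge F)^-=E^-\vee F^-,\\
(E\vee F)^+=E^+\vee F^+,&(E\vee F)^-=E^-\wedge F^-,\\
(E\to F)^+=E^-\vee F^+,&(E\to F)^-=E^+\wedge F^-.
\end{array}
\]
Introduce $y^+\eq(E_y)^+$ and $y^-\eq(E_y)^-$ by extension, in the order of the
gates. These extensions are flat.

Assume $\theta_k$. Induction along the circuit and its formulas, starting from
lemma~\ref{pc}, gives $E^+\vee E^-$ and $E^+\wedge E^-\to\theta$. A second
induction gives $E^k\eq E^+\vee\theta$. Its only case of interest is
\[
(E^+\vee\theta\to F^+\vee\theta)\ \eq\ E^-\vee F^+\vee\theta,
\]
which follows from the two formulas just derived. Hence $y^k\eq(E_y)^k$ for every
gate. Doing this for all $k$ proves $\Rep_C$, and lemma~\ref{core} applies.
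\end{proof}

\begin{theorem}\label{normal}
If $\varphi$ has an intuitionistic extended Frege proof of size $s$, then it has
a flat one of size $s^{O(1)}$ and depth $d(\varphi)+O(1)$.
\end{theorem}

\begin{proof}
Combine lemmas~\ref{extract} and~\ref{flat}.
\end{proof}

\begin{corollary}\label{mu}
Let $e(\varphi)$ be the least size of an intuitionistic extended Frege proof of
$\varphi$. Then $\mu(\varphi)=O(e(\varphi))$. If classical extended Frege is
polynomially bounded, then also $e(\varphi)\le(\mu(\varphi)+|\varphi|)^{O(1)}$.
\end{corollary}

\begin{proof}
The first part is in lemma~\ref{extract}. The second follows from
lemmas~\ref{free} and~\ref{flat}.
\end{proof}

So any superpolynomial lower bound for intuitionistic extended Frege is either a
lower bound for monotone programs or implies one for classical extended Frege.

The second way to remove $\Rep_C$ uses the function $f$ of
definition~\ref{circ}.

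\begin{theorem}\label{sim}
There is a constant $c$ such that every formula with an intuitionistic extended
Frege proof of size $s\ge2$ has an intuitionistic Frege proof of size at most
$(s+f(s^c))^c$.
\end{theorem}

\begin{proof}
Let $C$ be the circuit of lemma~\ref{extract}, and choose formulas $F_y$ for it
as in definition~\ref{circ}. In the derivation of lemma~\ref{core} substitute
$(F_y)^k$ for $y_k$. This does not affect $\varphi$, and it remains to prove the
resulting instance of $\Rep_C$.

The translation of a gate $y$ has become $(F_y)^k\vee\theta_{k+1}$. This is
equivalent to $(F_y)^k$, since $\theta_{k+1}\to(F_y)^k$. By replacement of
equivalents it therefore suffices to prove
\[
\theta_k\to(\Def_C[F_y/y])^k\qquad(0\le k\le N).
\]
For this apply lemma~\ref{transfer}, with the empty circuit, to the classical
proof of $\Def_C[F_y/y]$. All sizes are polynomial in $s$ and $f(|C|)$.
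\end{proof}

\begin{corollary}\label{kc}
Theorem~\ref{sim} also holds for $\KC$.
\end{corollary}

\begin{proof}
Take an extended Frege proof of $\varphi$ in $\KC$. We may assume that its
variables are those of $\varphi$ and the extension variables. Let $W$ be the
conjunction of $\neg x\vee\neg\neg x$ over the variables $x$ of $\varphi$.

It is well known that in $\IPC$ the formulas $\neg a\vee\neg\neg a$ and
$\neg b\vee\neg\neg b$ imply the same formula for $a\wedge b$, $a\vee b$ and
$a\to b$. It also passes from $\psi_i$ to $q_i$. So all instances of the axiom
in the proof have short derivations from $W$ and the extension lines, and
$W\to\varphi$ has an intuitionistic extended Frege proof of polynomial size.
Apply theorem~\ref{sim}, and detach $W$ in $\KC$.
\end{proof}

\section{Extension in modal logics}
The Frege system for $\MK$ adds to the classical one the axiom
$\Box(a\to b)\to(\Box a\to\Box b)$ and the necessitation rule. For $\GL$ we also
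add $\Box a\to\Box\Box a$ and $\Box(\Box a\to a)\to\Box a$. In these logics
classical reasoning is directly available. Induction on the modal depth, or
L\"ob's axiom, takes the place of the induction on $k$.

\begin{theorem}\label{modal}
Theorem~\ref{sim} also holds for $\MK$ and for $\GL$.
\end{theorem}

\begin{proof}
Let $\pi$ be an extended Frege proof of $\varphi$, and let $S$ be the set of
subformulas of its lines. The program has the rules $\vdash g$ for the lines $g$
and the instances of modus ponens in $S$. For $\GL$ it also has $a\vdash\Box a$
for $\Box a\in S$.

Let $\Delta$ be a set of boxed formulas in $\Sigma$. Start the closure gates
from $I_a=t_{\Box a}$ if $\Box a\in\Delta$, and from $\bot$ otherwise. Define
$V_g$ on variables as in lemma~\ref{extract}. Let $V$ commute with the constants
and with $\wedge,\vee,\to$, and put $V_{\Box a}\eq K_a$.

For every line $g$ there is a short classical derivation of $V_g$ from the
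equations, by lemma~\ref{clos}. The classical axioms, the extension lines and
modus ponens are clear. Necessitation is covered because $K_a$ holds for every
line $a$, and the distribution axiom because $K$ is closed under modus ponens.
For $\GL$, the axiom $\Box a\to\Box\Box a$ is covered by the rule $a\vdash\Box a$.
For L\"ob's axiom, $K_{\Box a\to a}$ gives $K_{\Box(\Box a\to a)}$. Modus ponens
with the axiom itself gives $K_{\Box a}$, and one more modus ponens gives $K_a$.

Now replace the gates by formulas as in definition~\ref{circ}, and then each
$t_\sigma$ by $\sigma$. We keep the names $V_g$, $K^r_g$ for the resulting modal
formulas. The equations and their consequences above now have Frege proofs within
the required bound. We will use the following observation.

\begin{quote}
$(\dagger)$ Let $W_g$, for $g\in S$, be formulas such that
$W_{g_1}\wedge\ldots\wedge W_{g_n}\to W_g$ has been proved for every rule. Then
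$K_g\to\Box W_g$ has a short derivation from the formulas $\Box a\to\Box W_a$
with $\Box a\in\Delta$.
\end{quote}

This follows by induction on the stage $r$, since necessitation and distribution
carry the rules over from $W$ to $\Box W$.

For $\MK$, let $\Delta_e$ consist of the boxed formulas in $\Sigma$ of modal
depth at most $e$, and write $V^{(e)}$ and $K^{(e)}$ for the corresponding
formulas. By induction on $e$ we prove $V^{(e)}_\sigma\eq\sigma$ for all
$\sigma\in\Sigma$ of modal depth at most $e$. Only boxed formulas need an
argument, and for $e=0$ there are none. By the induction hypothesis,
$\Box a\eq\Box V^{(e)}_a$ for $\Box a\in\Delta_{e+1}$. So $(\dagger)$, with
$\Delta_{e+1}$ and $W=V^{(e)}$, gives $K^{(e+1)}_a\to\Box V^{(e)}_a$, and hence
$K^{(e+1)}_a\to\Box a$. The converse implication holds by lemma~\ref{clos}. When
$e$ is the modal depth of $\varphi$, we obtain $\varphi$ from $V^{(e)}_\varphi$.

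For $\GL$, let $\Delta$ contain all boxed formulas in $\Sigma$. Put
$W_g=V_g\wedge K_g$ and $O=\bigwedge_{\sigma\in\Sigma}(V_\sigma\eq\sigma)$. The
$W_g$ satisfy all the rules. In particular $W_a\to W_{\Box a}$, because $K_a$
implies both $V_{\Box a}$ and $K_{\Box a}$. For $\Box a\in\Delta$ we can prove
$O\wedge a\wedge\Box a\to W_a$. With $\Box a\to\Box\Box a$ it follows that
$\Box O$ implies $\Box a\to\Box W_a$.

Assume $\Box O$. By $(\dagger)$, $K_a$ implies $\Box V_a$, and hence $\Box a$,
for $\Box a\in\Delta$. The converse holds by lemma~\ref{clos}. So
$V_{\Box a}\eq\Box a$, and $O$ follows by induction on subformulas. We have thus
proved $\Box O\to O$. Necessitation and L\"ob's axiom give $\Box O$, and hence
$O$. Now $\varphi$ follows from $V_\varphi$.
\end{proof}

We can now place the four non-classical problems between two classical ones.

\begin{corollary}\label{final}
Let $\mathbf L$ be one of $\IPC$, $\KC$, $\MK$, $\GL$. Each of the following
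statements implies the next.
\begin{enumerate}
\item $\mathrm{P}\subseteq\NC$, and classical Frege is polynomially bounded.
\item The function $f$ is polynomially bounded.
\item Frege simulates extended Frege in $\mathbf L$.
\item Frege simulates extended Frege in $\CPC$.
\end{enumerate}
In particular, a superpolynomial separation of Frege from extended Frege in
$\mathbf L$ implies that $\mathrm{P}\not\subseteq\NC$ or that classical Frege is
not polynomially bounded.
\end{corollary}

\begin{proof}
Assume 1. Then the circuit value problem has formulas of polynomial size. By
fixing in them the description of a circuit $C$ and of a gate $y$, we get a
small formula $F_y$ computing $y$. So $\Def_C[F_y/y]$ is a tautology of
polynomial size, and it has a short Frege proof. This is 2.

That 2 implies 3 is the content of theorem~\ref{sim}, corollary~\ref{kc} and
theorem~\ref{modal}.

The last implication is standard. For $\IPC$ and $\KC$, Glivenko's translation
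turns a classical extended Frege proof of $\varphi$ into an intuitionistic one
of $\neg\neg\varphi$. A Frege proof of $\neg\neg\varphi$ in $\mathbf L$ then
yields a classical one of $\varphi$. For $\MK$ and $\GL$, a classical proof is
already a proof in $\mathbf L$. A Frege proof in $\mathbf L$ of a box-free
formula becomes classical when all maximal boxed subformulas are replaced by
$\top$.
\end{proof}

We have not shown that any of these implications can be reversed. Nor does the
argument cover $\mathbf{K4}$ and $\mathbf{S4}$. There a world may see other
worlds that satisfy the same boxed formulas but different variables, and none of
the three inductions used above applies to such worlds.

\end{document}
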